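\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{sett}[thm]{Setting}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\supp}{supp}

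\title[Gaussian maps and the Koszul property]{Gaussian maps and the Koszul property of general polarized abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Gaussian map of a general polarized abelian variety of dimension $g$ and type $(1,\dots,1,d)$ has maximal rank, and we determine exactly when it is surjective. For example, the first Gaussian map is surjective if and only if $d\geq g\,2^{g+1}+1$. We also prove that the section ring of a very general such variety is Koszul if $d\geq (g+5)2^{g-1}$. The base $2$ in this bound is optimal.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are defined over $\C$.

Let $(X,L)$ be a polarized abelian variety of dimension $g$ and let $\Delta\subset X\times X$ be the diagonal. For $k\geq0$, restriction to $\Delta$ defines the \emph{$k$-th Gaussian map}
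\[
H^0\big(X\times X,\cI_\Delta^k\otimes(L\boxtimes L)\big)\longrightarrow H^0(X,\Sym^k\Omega_X^1\otimes L^{2}).
\]
It kills the skew-symmetric tensors if $k$ is even and the symmetric ones if $k$ is odd. As usual, we restrict it to the subspace $W_k$ on which the exchange of the two factors acts by $(-1)^k$, and denote the restriction by $\gamma_k$. Thus $\gamma_0$ is the multiplication map $\Sym^2H^0(L)\to H^0(L^2)$, and $\gamma_1$ is the Wahl map $\bigwedge^2H^0(L)\to H^0(\Omega^1_X\otimes L^2)$.

G.~Pareschi \cite{Par} proves that $\gamma_k$ is surjective when $L$ is a sufficiently high power of an ample line bundle. Primitive polarizations are harder. E.~Colombo, P.~Frediani and Pareschi \cite[Section 3]{CFP} raise the problem of finding surjectivity criteria for them analogous to the sharp criteria known for $\gamma_0$ on surfaces. R.~Lazarsfeld, Pareschi and M.~Popa \cite[Section 3]{LPP} show that $\gamma_k$ is surjective if the Seshadri constant satisfies $\varepsilon(X,L)>2(g+k)$, and N.~Alvarado \cite{Alv} gives a criterion in terms of jets-separation thresholds. For $k=0$ the exact answer is due to A.~Ito \cite{Ito}: a general $(X,L)$ of type $(1,\dots,1,d)$ is projectively normal if and only if $d\geq 2^{g+1}-1$.

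Our first result gives the exact answer for this type for all $k$ and $g$. Set
\[
N_k=\sum_{\substack{0\leq j\leq k\\ j\equiv k\ (\mathrm{mod}\ 2)}}\binom{g+j-1}{j},\qquad d(g,k)=2^{g+1}N_k-(-1)^k .
\]

\begin{thm}\label{thm_gauss}
Let $g\geq2$ and $k\geq0$, and let $(X,L)$ be a general polarized abelian variety of dimension $g$ and type $(1,\dots,1,d)$.
\begin{enumerate}
\item If $d\geq d(g,k)$, then $\gamma_k$ is surjective.
\item If $d<d(g,k)$, then $\gamma_k$ is injective and not surjective.
\end{enumerate}
In particular, $\gamma_1$ is surjective if and only if $d\geq g\,2^{g+1}+1$.
\end{thm}

For fixed $k$ we have $d(g,k)\sim 2^{g+1}g^k/k!$ as $g\to\infty$. On the other hand, since $\varepsilon(X,L)^g\leq g!\,d$, the criterion of \cite{LPP} can apply only if $d>(2g+2k)^g/g!$, and this grows exponentially with base $2e$. For surfaces we have $d(2,k)=2(k+2)^2-1$, whereas that criterion, combined with T.~Bauer's formula for the Seshadri constant \cite{Bau}, gives surjectivity for $d\geq 2(k+2)^2+1$.

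Theorem \ref{thm_gauss} has the following consequence for curves. Part (1) is recorded in \cite{LPP} for genus greater than $145$.

\begin{cor}\label{cor_curves}
Let $(X,L)$ be a general polarized abelian surface of type $(1,d)$ and let $C\in|L|$ be any smooth curve, so that $C$ has genus $d+1$.
\begin{enumerate}
\item If $d\geq17$, the Wahl map $\bigwedge^2H^0(K_C)\to H^0(K_C^3)$ is surjective.
\item If $d\geq31$, the second Gaussian map of $K_C$ has corank exactly two.
\end{enumerate}
\end{cor}

Our second result concerns the section ring $R(X,L)=\bigoplus_{n\geq0}H^0(X,L^n)$. G.~Kempf \cite{Kem} proves that it is a Koszul algebra if $L$ is at least a fourth power. For primitive $L$, the condition $\varepsilon(X,L)>3g$ is given in \cite[Proposition 3.1]{LPP}. It requires $\chi(L)>(3g)^g/g!$, which has base $3e$. For surfaces without elliptic curves of small degree, A.~K\"uronya and V.~Lozovanu \cite{KL} give the condition $(L^2)\geq45$; see also \cite{Shi}. We show that the correct base is $2$.

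\begin{thm}\label{thm_koszul}
Let $(X,L)$ be a polarized abelian variety of dimension $g\geq2$ and type $(1,\dots,1,d)$.
\begin{enumerate}
\item Assume that $d\geq(g+5)2^{g-1}$, or that $g=2$ and $d\geq12$. Then $R(X,L)$ is Koszul for very general $(X,L)$.
\item If $g=2$ and $d\leq10$, then $R(X,L)$ is not Koszul.
\item For each $c<4$ there is $g_0$ such that $R(X,L)$ is not Koszul if $g\geq g_0$ and $d\leq c\,2^g$.
\end{enumerate}
\end{thm}

Unlike Theorem \ref{thm_gauss}, this does not give the exact threshold. A factor linear in $g$ separates (1) from (3), and for surfaces we leave the case $d=11$ open. M.~Gross and S.~Popescu \cite{GP} prove that the ideal of a general surface of type $(1,d)$ is generated by quadrics for $d\geq10$. Hence a general surface of type $(1,10)$ is quadratic but not Koszul. Their degenerations to triangulated tori, together with R.~Fr\"oberg's theorem on quadratic monomial ideals \cite{Fro}, give another approach to (1) for surfaces with large $d$.

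\vspace{2mm}
We now describe the proofs. Following O.~Debarre, K.~Hulek and J.~Spandaw \cite{DHS}, we let a block of size $g-1$ of the period matrix tend to infinity, so that an elliptic curve $E$ of degree $d$ survives, together with $g-1$ independent translations. We take limits of linear maps and of algebras rather than of varieties, and we adapt the direction of the limit to the problem. Both theorems are then reduced to the ampleness of explicit line bundles on powers of $E$. For Theorem \ref{thm_gauss} the direction is generic, and the Gaussian maps together become the restriction to a divisor on $E\times E$. For Theorem \ref{thm_koszul} the section ring becomes a Stanley--Reisner ring with coefficients in line bundles on $E$, and we resolve its residue field by a family of modules defined on the powers $E^n$.

\vspace{2mm}
Section \ref{sec_prelim} collects standard facts, and Section \ref{sec_theta} describes theta functions in terms of $E$. Theorem \ref{thm_gauss} and Corollary \ref{cor_curves} are proved in Section \ref{sec_gauss}. Section \ref{sec_limit} gives a criterion for the limit of the section rings to be Koszul, from which Theorem \ref{thm_koszul} is deduced in Section \ref{sec_koszul}.

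\section{Preliminaries}\label{sec_prelim}

We write $\e(x)=\exp(2\pi\sqrt{-1}\,x)$.

\subsection{Abelian varieties}

The moduli space of polarized abelian varieties of a fixed type is irreducible. \emph{General} means outside a proper closed subset of it, and \emph{very general} means outside a countable union of such subsets. Two ample line bundles with the same class differ by a translation, so the properties which we consider depend only on the polarization.

An ample line bundle on an abelian variety has no higher cohomology. We check ampleness by the following lemma.

\begin{lem}\label{lem_ample}
Let $E$ be an elliptic curve. On $E^n$, let $F_i$ be a fiber of the $i$-th projection $\pr_i$ and let $\Delta_i=\{x_i=x_{i+1}\}$. A line bundle numerically equivalent to $\sum_{i=1}^na_iF_i-\sum_{i=1}^{n-1}c_i\Delta_i$ is ample if and only if the real quadratic form
\[
\sum_{i=1}^na_ix_i^2-\sum_{i=1}^{n-1}c_i(x_i-x_{i+1})^2
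\]
is positive definite.
\end{lem}

\begin{proof}
The divisors $F_i$ and $\Delta_i$ are pullbacks of a point under the homomorphisms $x_i$ and $x_i-x_{i+1}$. Hence their Hermitian forms are $|x_i|^2$ and $|x_i-x_{i+1}|^2$, up to a common positive factor.
\end{proof}

\subsection{Koszul algebras}

Let $A=\bigoplus_{n\geq0}A_n$ be a graded algebra with $A_0=\C$ and $\dim A_n<\infty$. It is \emph{Koszul} if $\Tor^A_i(\C,\C)_l=0$ for all $l>i$; the vanishing for $l<i$ is automatic. In this case $A$ is generated by $A_1$. Moreover, if $H_A$ is the Hilbert series of $A$, then $1/H_A(-t)=\sum_i\dim\Tor_i^A(\C,\C)\,t^i$ has non-negative coefficients. See \cite[Chapter 2]{PP}.

\begin{lem}\label{lem_semicont}
Consider an algebraic family of such algebras over an irreducible variety, or a holomorphic family over a disc, whose graded pieces form vector bundles. If one member is Koszul, then so is every member outside a countable union of proper closed algebraic, respectively analytic, subsets.
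\end{lem}

\begin{proof}
The groups $\Tor_i(\C,\C)_l$ are computed by the degree $l$ part of the reduced bar complex. This is a bounded complex of vector bundles on the base, so their dimensions are upper semicontinuous.
\end{proof}

\section{Explicit description of theta functions}\label{sec_theta}

The following setting is in force for the rest of the paper.

\begin{sett}\label{sett}
Let $g\geq2$, $d\geq1$ and $r=g-1$. We fix
\begin{itemize}
\item $\omega\in\C$ with $\operatorname{Im}\omega>0$, and the elliptic curve $E=\C/(d\Z+\omega\Z)$,
\item $w\in\R^r$ such that $1,w_1,\dots,w_r$ are linearly independent over $\Q$.
\end{itemize}
The homomorphism $\Z^r\to E$, $v\mapsto w\cdot v$, is injective. Hence the curves
\[
\Gamma_v=\{(x_1,x_2)\in E\times E\mid x_2=x_1+w\cdot v\}\qquad(v\in\Z^r)
\]
are pairwise disjoint translates of the diagonal.

For $n\geq0$ and $m\in\Z^r$, let $\cL_{n,m}$ be the line bundle of degree $nd$ on $E$ whose local sections are the holomorphic functions $\varphi$ with
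\[
\varphi(x+d)=\varphi(x),\qquad \varphi(x+\omega)=\e(-n\omega/2-nx-w\cdot m)\,\varphi(x).
\]
We put $\cL=\cL_{1,0}$. Multiplication of functions gives $\cL_{n,m}\otimes\cL_{n',m'}=\cL_{n+n',m+m'}$. If $\varphi(x)$ is a section of $\cL_{n,m}$, then $\varphi(x+w\cdot v)$ is a section of $\cL_{n,m+nv}$. Set $A_0=\C$, and for $n\geq1$ set
\[
A_n=\Big\{(\varphi_m)\in\prod_{m\in\Z^r}H^0(E,\cL_{n,m})\ \Big|\ \varphi_{m+nv}(x)=\varphi_m(x+w\cdot v)\text{ for all }m,v\in\Z^r\Big\}.
\]
This space has dimension $n^r\cdot nd=n^gd$.
\end{sett}

Let $Q$ be a positive definite quadratic form on $\R^r$. We use the same letter for its matrix and its bilinear form. Take $s\in\C$ with $\operatorname{Im}s>0$, and write $t=\e(s)$ and $t^c=\e(cs)$ for $c\in\R$. The symmetric matrix
\[
\Pi=\begin{pmatrix}2sQ&w\\ {}^tw&\omega\end{pmatrix}
\]
has positive definite imaginary part. The abelian variety $X_s=\C^g/\big(\Pi\Z^g+(\Z^r\times d\Z)\big)$ carries an ample line bundle $L_s$ of type $(1,\dots,1,d)$ such that $H^0(L_s^n)$ is the space of holomorphic functions $f(\zeta)$ which are periodic under $\Z^r\times d\Z$ and satisfy
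\begin{equation}\label{eq_automorphy}
f(\zeta+\Pi u)=\e(-n\,{}^tu\Pi u/2-nu\cdot\zeta)f(\zeta)\qquad(u\in\Z^g).
\end{equation}
See \cite[Chapter 8]{BL}. We write $\zeta=(z,x)\in\C^r\times\C$, and for $n\geq1$ we put
\[
h_n(m)=\min\{Q(v_1)+\dots+Q(v_n)\mid v_i\in\Z^r,\ v_1+\dots+v_n=m\}.
\]

\begin{lem}\label{lem_fourier}
For $n\geq1$, there is an isomorphism
\[
A_n\xrightarrow{\ \sim\ }H^0(X_s,L_s^n),\qquad(\varphi_m)\longmapsto\sum_{m\in\Z^r}t^{h_n(m)}\varphi_m(x)\,\e(m\cdot z).
\]
Under these isomorphisms, the product of $\varphi\in A_n$ and $\psi\in A_{n'}$ has components
\begin{equation}\label{eq_product}
(\varphi\psi)_m=\sum_{a+b=m}t^{h_n(a)+h_{n'}(b)-h_{n+n'}(m)}\,\varphi_a\psi_b .
\end{equation}
\end{lem}

\begin{proof}
Expand $f\in H^0(L_s^n)$ as $\sum_mf_m(x)\e(m\cdot z)$. Periodicity in $x$ and \eqref{eq_automorphy} for $u=(0,1)$ say that $f_m\in H^0(\cL_{n,m})$. For $u=(v,0)$, \eqref{eq_automorphy} says that
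\[
f_{m+nv}(x)=t^{2Q(m,v)+nQ(v)}f_m(x+w\cdot v).
\]
Replacing each $v_i$ by $v_i+v$ shows that $h_n(m+nv)=h_n(m)+2Q(m,v)+nQ(v)$. Thus $f\mapsto(t^{-h_n(m)}f_m)$ is an injective map to $A_n$. It is bijective because both spaces have dimension $n^gd$. Multiplying Fourier series gives \eqref{eq_product}.
\end{proof}

\section{Ranks of Gaussian maps}\label{sec_gauss}

Fix $k\geq0$. For a polarized abelian variety $(X,L)$, let $V_k\subset H^0(L)\otimes H^0(L)$ be the subspace on which the exchange of factors acts by $(-1)^k$. Regard $\Theta\in V_k$ as a function on $\C^g\times\C^g$ and expand
\[
\Theta(\zeta-\eta,\zeta+\eta)=\sum_{\alpha\in\Z_{\geq0}^g}\Theta_\alpha(\zeta)\,\eta^\alpha .
\]
As a function of $\zeta$, the left-hand side has the factor of automorphy of $L^2$ for every $\eta$. Hence $\Theta_\alpha\in H^0(L^2)$. By symmetry, $\Theta_\alpha=0$ unless $|\alpha|\equiv k \pmod 2$. We define
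\[
J_k:V_k\longrightarrow H^0(L^2)^{\oplus N_k},\qquad\Theta\longmapsto(\Theta_\alpha)_{|\alpha|\leq k,\ |\alpha|\equiv k\ (\mathrm{mod}\ 2)}.
\]
Then $W_k=V_k$ for $k\leq1$ and $W_k=\ker J_{k-2}$ for $k\geq2$. After trivializing $\Omega_X^1$, the map $\gamma_k$ is the restriction of $J_k$ to $W_k$, viewed as a map to the components with $|\alpha|=k$.

The main step is the following proposition.

\begin{prop}\label{prop_J}
For general $(X,L)$ of type $(1,\dots,1,d)$, the map $J_k$ is surjective if $d\geq d(g,k)$ and injective if $d<d(g,k)$.
\end{prop}

We need two lemmas. For $v\in\Z^r$, let $\bar v\in\{0,1\}^r$ be the vector congruent to $v$ modulo $2$. Put $\delta=\partial/\partial x_2-\partial/\partial x_1$. For $j\geq0$ and a section $\Phi(x_1,x_2)$ of $\cL\boxtimes\cL$, set
\[
\rho_{j,v}(\Phi)(x)=(\delta^j\Phi)\Big(x+w\cdot\frac{\bar v-v}2,\ x+w\cdot\frac{\bar v+v}2\Big).
\]
Translation by $(\omega,\omega)$ multiplies $\Phi$ by $\e(-\omega-x_1-x_2)$, and this factor is killed by $\delta$. Hence $\rho_{j,v}(\Phi)$ is a section of $\cL_{2,\bar v}$. For $\Phi'(x_1,x_2)=\Phi(x_2,x_1)$ we have
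\begin{equation}\label{eq_swap}
\rho_{j,v}(\Phi')=(-1)^j\rho_{j,-v}(\Phi).
\end{equation}

\begin{lem}\label{lem_interpolation}
Let $(n_v)_{v\in\Z^r}$ be non-negative integers with finite sum $c$. The map
\[
(\rho_{j,v}):H^0(E\times E,\cL\boxtimes\cL)\longrightarrow\bigoplus_{v\in\Z^r}\ \bigoplus_{0\leq j<n_v}H^0(E,\cL_{2,\bar v})
\]
is surjective if $d>2c$ and injective if $d<2c$.
\end{lem}

\begin{proof}
The $\rho_{j,v}(\Phi)/j!$ are the Taylor coefficients of $\Phi$ along $\Gamma_v$ in the transversal direction $\delta$. As the $\Gamma_v$ are disjoint, the map is the restriction of sections to the divisor $D=\sum n_v\Gamma_v$. The quadratic form of $(\cL\boxtimes\cL)(-D)$ is $d(x_1^2+x_2^2)-c(x_1-x_2)^2$. If $d>2c$, this line bundle is ample by Lemma \ref{lem_ample}, so its $H^1$ vanishes. If $d<2c$, it has degree $2d-4c<0$ on every curve $x_1+x_2=\mathrm{const}$, so its $H^0$ vanishes.
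\end{proof}

In this section we choose $Q$ with coefficients linearly independent over $\Q$. Then, for $v,v'\in\Z^r$, we have $Q(v)=Q(v')$ only if $v'=\pm v$. Fix a set $S\subset\Z^r$ of representatives of $\Z^r/\{\pm1\}$.

For $i\geq0$, let $\cP_i$ be the space of polynomials in $r$ variables spanned by the monomials whose degree is at most $i$ and congruent to $i$ modulo $2$. Let $B_i$ be the set of $v\in\Z^r$ for which some $P\in\cP_i$ satisfies
\[
P(v)=1,\qquad P(v')=0\ \text{ for all }v'\in v+2\Z^r\text{ with }Q(v')<Q(v).
\]
For each $v\in B_i$ we choose such a polynomial $P_{i,v}$. Since $P(-v)=(-1)^iP(v)$ for $P\in\cP_i$, we have $B_i=-B_i$.

\begin{lem}\label{lem_pivot}
The following hold.
\begin{enumerate}
\item For each $m\in\{0,1\}^r$, the $P_{i,v}$ with $v\in B_i\cap S$ and $\bar v=m$ form a basis of $\cP_i$.
\item $B_i\setminus\{0\}\subset B_{i+1}$.
\item $0\in B_i$ if and only if $i$ is even.
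\end{enumerate}
\end{lem}

\begin{proof}
(1) List $S\cap(m+2\Z^r)$ as $v_1,v_2,\dots$ in increasing order of $Q$, and let $U_l\subset\cP_i$ consist of the polynomials vanishing at $v_1,\dots,v_l$. If $v_l\in B_i$, then $U_{l-1}/U_l$ is one-dimensional and spanned by $P_{i,v_l}$. Otherwise it is zero. Finally, $\bigcap_lU_l=0$ because $m+2\Z^r$ is Zariski dense in $\C^r$.

(2) Multiply $P_{i,v}$ by a linear form with value $1$ at $v$.

(3) If $i$ is even, then $1\in\cP_i$. If $i$ is odd, every element of $\cP_i$ vanishes at $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_J}]
We have $\ker J_k=V_k\cap H^0(\cI_\Delta^{k+1}\otimes(L\boxtimes L))$, whose dimension is upper semicontinuous in algebraic families. So it is enough to prove the statement for one $(X_s,L_s)$. We take $s$ purely imaginary, so that $0<t<1$.

By Lemma \ref{lem_fourier}, the elements of $V_k$ are the series
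\[
\Theta=\sum_{a,b\in\Z^r}t^{Q(a)+Q(b)}\,\Phi(x_1+w\cdot a,\,x_2+w\cdot b)\,\e(a\cdot z_1+b\cdot z_2),
\]
where $\Phi$ runs over the space
\[
V=\{\Phi\in H^0(E\times E,\cL\boxtimes\cL)\mid\Phi'=(-1)^k\Phi\},
\]
which does not depend on $t$. Put $I=\{(j,v)\mid0\leq j\leq k,\ v\in B_{k-j}\cap S\}$ and
\[
J=(\rho_{j,v})_{(j,v)\in I}:V\longrightarrow\bigoplus_{(j,v)\in I}H^0(E,\cL_{2,\bar v}).
\]

\begin{claim}\label{claim_limit}
We have $|I|=2^rN_k$. If $J$ is surjective, respectively injective, then so is $J_k$ for all small $t>0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim_limit}]
Write $\eta=(\xi,y)\in\C^r\times\C$. The $N_k$ operators $\partial_\eta^\alpha$ which occur in $J_k$ form a basis of the direct sum, over $0\leq j\leq k$, of the spaces
\[
\Big\{P\Big(\frac{\partial_\xi}{2\pi\sqrt{-1}}\Big)\,\partial_y^j\ \Big|\ P\in\cP_{k-j}\Big\}.
\]
So $N_k=\sum_j\dim\cP_{k-j}$, and $|I|=2^rN_k$ by Lemma \ref{lem_pivot} (1).

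Apply the operator given by $P$ and $j$ to $\Theta(\zeta-\eta,\zeta+\eta)$ and put $\eta=0$. We have $Q(a)+Q(b)=(Q(a+b)+Q(b-a))/2$. Hence, for $m\in\{0,1\}^r$, the coefficient of $\e(m\cdot z)$ in the result is
\[
t^{Q(m)/2}\sum_{v'\in m+2\Z^r}t^{Q(v')/2}P(v')\,\rho_{j,v'}(\Phi).
\]
By Lemma \ref{lem_fourier}, taking these $2^r$ coefficients is an isomorphism from $H^0(L_s^2)$ onto $\bigoplus_mH^0(\cL_{2,m})$. For each pair $(j,m)$ we now use the basis of $\cP_{k-j}$ in Lemma \ref{lem_pivot} (1), and we rescale each component. This shows that, up to an isomorphism of targets, $J_k$ is the map with components
\begin{equation}\label{eq_components}
\sum_{v'\in v+2\Z^r}t^{(Q(v')-Q(v))/2}\,P_{k-j,v}(v')\,\rho_{j,v'}(\Phi),\qquad(j,v)\in I.
\end{equation}
The terms with $Q(v')<Q(v)$ vanish. Since $w$ is real and $\Phi$ has period $d$ in both variables, the functions $\rho_{j,v'}(\Phi)$ are bounded on compact sets, uniformly in $v'$. Therefore the sum of the terms with $Q(v')>Q(v)$ tends to zero as $t\to0$. The remaining terms are those with $v'=\pm v$, and they are equal to each other by \eqref{eq_swap} and the parity of $P_{k-j,v}$. Thus \eqref{eq_components} converges to $2\rho_{j,v}(\Phi)$ if $v\neq0$, and to $\rho_{j,0}(\Phi)$ if $v=0$. The claim follows because surjectivity and injectivity are open conditions.
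\end{proof}

For $v\neq0$, let $n_v$ be the number of $j\in\{0,\dots,k\}$ with $v\in B_{k-j}$. By Lemma \ref{lem_pivot} (2), these $j$ are exactly $0,\dots,n_v-1$. Also $n_{-v}=n_v$. Put $n_0=k+1$. By Lemma \ref{lem_pivot} (3), we have $(j,0)\in I$ if and only if $0\leq j\leq k$ and $j\equiv k\pmod2$. Hence
\[
c:=\sum_{v\in\Z^r}n_v=2\big(2^rN_k-\lfloor k/2\rfloor-1\big)+k+1=
\begin{cases}2^gN_k-1&\text{if $k$ is even,}\\2^gN_k&\text{if $k$ is odd.}\end{cases}
\]
In both cases $d(g,k)=2c+1$.

Assume $d\geq2c+1$, and let $(\lambda_{j,v})_{(j,v)\in I}$ be an element of the target of $J$. Extend it to all pairs $(j,v)$ with $j<n_v$ by setting $\lambda_{j,-v}=(-1)^{k-j}\lambda_{j,v}$, and $\lambda_{j,0}=0$ for $j\not\equiv k\pmod2$. Lemma \ref{lem_interpolation} gives a section $\Phi$ with $\rho_{j,v}(\Phi)=\lambda_{j,v}$ for all these pairs. By \eqref{eq_swap}, the section $(\Phi+(-1)^k\Phi')/2\in V$ has the same property. So $J$ is surjective.

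Assume $d\leq2c$, and let $\Phi\in\ker J$. By \eqref{eq_swap}, we have $\rho_{j,v}(\Phi)=0$ for all $v\neq0$ and $j<n_v$. We also have $\rho_{j,0}(\Phi)=0$ for all $j\not\equiv k\pmod2$, and hence for all $j\leq k+1$. We may therefore apply Lemma \ref{lem_interpolation} with $n_0$ increased by one. Since $d<2(c+1)$, we get $\Phi=0$. So $J$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_gauss}]
If $d\geq d(g,k)$, then $J_k$ is surjective, and hence so is $\gamma_k$.

Assume $d<d(g,k)$. Then $J_k$ is injective, and hence so is $\gamma_k$. The map $J_k$ is not surjective, because
\[
\dim V_k=\frac{d(d+(-1)^k)}2<2^gdN_k .
\]
If $k\leq1$, then $\gamma_k=J_k$ and we are done. If $k\geq2$, then $J_{k-2}$ is injective or surjective by Proposition \ref{prop_J}. In the first case $W_k=0$. In the second case the surjectivity of $\gamma_k$ would imply that of $J_k$. In either case $\gamma_k$ is not surjective.
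\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_curves}]
Let $C$ be a smooth irreducible curve of genus at least two on an abelian surface $X$, and let $L=\cO_X(C)$. By \cite[Theorem B and Section 3]{CFP}, the Wahl map of $C$ is surjective if $\gamma_0$ and $\gamma_1$ are surjective for $(X,L)$. By \cite[Theorem A]{CFP}, if $\gamma_2$ is surjective, then the image of the second Gaussian map of $C$ is the subspace $\Sym^2H^0(\Omega_X^1)\cdot H^0(K_C^2)$ of $H^0(K_C^4)$, which has codimension two. Since $d(2,0)=7$, $d(2,1)=17$ and $d(2,2)=31$, the corollary follows from Theorem \ref{thm_gauss}.
\end{proof}

\section{A limit of section rings}\label{sec_limit}

From now on we take
\[
Q(v)=\sum_{i=1}^rv_i^2+\sum_{1\leq i<j\leq r}(v_i-v_j)^2 .
\]
The exponents in \eqref{eq_product} are then non-negative integers, and for fixed $m$ they grow quadratically in $a$. Since $w$ is real, the functions $\varphi_a$ and $\psi_b$ are bounded on compact sets, uniformly in $a$ and $b$. Hence \eqref{eq_product} defines a holomorphic family of commutative graded algebra structures on $\bigoplus_nA_n$ over the whole disc $|t|<1$. The members with $t\neq0$ are the rings $R(X_s,L_s)$. We denote the member with $t=0$ by $A$.

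As in Mumford's construction (see \cite{AN}), the limit is governed by the Delaunay decomposition of $Q$. Here this is the standard triangulation of the unit cubes, and we describe it directly.

\begin{defn}
Put $Z=\{0,1\}^r\cup\{0,-1\}^r$, so that $|Z|=2^g-1$. A \emph{clique} is a non-empty set $\sigma\subset\Z^r$ such that $a-b\in Z$ for all $a,b\in\sigma$. Its \emph{star} is $\st\sigma=\bigcap_{a\in\sigma}(a+Z)$.

A \emph{monomial} is a finite multiset $\mu$ of elements of $\Z^r$ whose support is a clique or is empty. We write unions of multisets as products and the empty monomial as $1$, and we regard cliques as monomials. The translate of $\mu$ by $v\in\Z^r$ is denoted by $\mu+v$. If $\mu$ has $|\mu|=n$ elements with sum $m$, we put $\cL_\mu=\cL_{n,m}$.
\end{defn}

A clique is a chain for the coordinatewise order, contained in a unit cube. So it has at most $g$ elements.

\begin{lem}\label{lem_monomial}
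Among the multisets of $n\geq1$ vectors in $\Z^r$ with a given sum $m$, exactly one is a monomial. It is the only one for which the sum of the values of $Q$ equals $h_n(m)$.
\end{lem}

\begin{proof}
The vectors $(\lfloor(m_i+l)/n\rfloor)_{1\leq i\leq r}$ for $l=0,\dots,n-1$ form a monomial with sum $m$. Conversely, list the elements of such a monomial in increasing order. Each coordinate then gives a non-decreasing sequence of integers which differ by at most one, and such a sequence is determined by its sum. This proves uniqueness.

Among the $n$-tuples of integers with a given sum, the sum of squares is minimal exactly when the entries differ by at most one. Apply this to each of the linear forms $v_i$ and $v_i-v_j$. An integer vector belongs to $Z$ if and only if all these forms have absolute value at most one on it. Hence all the minima are attained simultaneously exactly by the monomial.
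\end{proof}

By Lemma \ref{lem_monomial}, we can index the components of an element of $A_n$ by the monomials with $n$ elements. Thus an element of $A_n$ is a family of sections $\varphi_\mu\in H^0(E,\cL_\mu)$ with $\varphi_{\mu+v}(x)=\varphi_\mu(x+w\cdot v)$. The same lemma shows that an exponent in \eqref{eq_product} is zero exactly when the union of the two corresponding monomials is a monomial. Hence the product in $A$ is
\begin{equation}\label{eq_limit_product}
(\varphi\psi)_\mu=\sum_{\mu=\mu'\mu''}\varphi_{\mu'}\psi_{\mu''}.
\end{equation}

We now introduce a family of $A$-modules. For cliques $\sigma$ and $\tau$, consider the reduced divisor
\[
D(\sigma,\tau)=\sum_{v\,:\,(\tau+v)\cap\st\sigma\neq\emptyset}\Gamma_v\ \subset E\times E .
\]
For a sequence of cliques $\bs=(\sigma_1,\dots,\sigma_n)$, define a line bundle on $E^n$ by
\[
\cN(\bs)=(\cL_{\sigma_1}\boxtimes\dots\boxtimes\cL_{\sigma_n})\Big(-\sum_{i=1}^{n-1}\pr_{i,i+1}^*D(\sigma_i,\sigma_{i+1})\Big),
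\]
and set
\[
M(\bs)=\bigoplus_{\supp\nu\,\subset\,\st\sigma_n}H^0\big(E^n,\cN(\bs)\otimes\pr_n^*\cL_\nu\big).
\]
The sum is over monomials $\nu$, including $\nu=1$, and it is graded by $|\nu|$. The algebra $A$ acts on $M(\bs)$ through the last variable $x_n$ by formula \eqref{eq_limit_product}. For the empty sequence, $\cN(\emptyset)$ is the trivial line bundle on a point and $M(\emptyset)=\C$ is the residue field.

The next proposition is a version over $E$ of the Taylor resolution of a monomial ideal. The sequences $\bs$ are modelled on the normal forms of P.~Cartier and D.~Foata \cite{CF}, and the modules $M(\bs)$ play the role of a Koszul filtration in the sense of \cite{CTV}. Let $\Sigma_j$ be a set of representatives of the cliques with $j$ elements modulo translation. It is finite.

\begin{prop}\label{prop_resolution}
Assume that $\cN(\bs)$ is ample for every sequence of cliques $\bs$. Then for every $\bs$, including the empty one, there is an exact sequence of graded $A$-modules
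\[
0\to T_g\to\dots\to T_1\to T_0\to M(\bs)\to0
\]
with $T_0=H^0(\cN(\bs))\otimes A$ and $T_j\simeq\bigoplus_{\tau\in\Sigma_j}M(\bs,\tau)(-j)$ for $j\geq1$.
\end{prop}

\begin{proof}
Write $\cN=\cN(\bs)$ and $U=\st\sigma_n$. The divisors $H_v=\pr_{n,n+1}^*\Gamma_v$ on $E^n\times E$ are pairwise disjoint, and each projects isomorphically onto $E^n$. If $n=0$, we put $U=\emptyset$, and no $H_v$ occurs below.

Fix a monomial $\mu\neq1$. For a subset $\tau\subset\supp\mu$, possibly empty, put
\[
\cN_{\tau,\mu}=(\cN\boxtimes\cL_\mu)\Big(-\sum_{v\,:\,(\tau+v)\cap U\neq\emptyset}H_v\Big),\qquad
Y_\mu=\sum_{v\,:\,\supp\mu+v\,\subset\,U}H_v .
\]
If $\tau'\subset\tau$, then $\cN_{\tau,\mu}\subset\cN_{\tau',\mu}$. Using these inclusions, with the simplicial signs given by the lexicographic order of $\Z^r$, we obtain a complex
\begin{equation}\label{eq_complex}
0\to\bigoplus_{|\tau|=g}\cN_{\tau,\mu}\to\dots\to\bigoplus_{|\tau|=1}\cN_{\tau,\mu}\to\cN\boxtimes\cL_\mu\to(\cN\boxtimes\cL_\mu)|_{Y_\mu}\to0 .
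\end{equation}

\begin{claim}\label{claim_exact}
The complex \eqref{eq_complex} is exact, and it stays exact after taking global sections.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim_exact}]
For a finite set $F\subset\Z^r$, let $C(F)$ be the augmented chain complex of the simplex with vertex set $F$. It is exact unless $F=\emptyset$, in which case it is a single copy of $\C$. Let $K$ be the complex \eqref{eq_complex} without the term supported on $Y_\mu$, and trivialize $\cN\boxtimes\cL_\mu$ locally.

Only finitely many $H_v$ occur in \eqref{eq_complex}. Away from them, $K=\cO\otimes C(\supp\mu)$ is exact. Near a point of $H_v$, with local equation $h$, the complex $K$ contains the exact subcomplex $h\cO\otimes C(\supp\mu)$. The quotient is
\[
\cO_{H_v}\otimes C\big(\{a\in\supp\mu\mid a+v\notin U\}\big).
\]
This is exact unless $\supp\mu+v\subset U$, in which case it is $\cO_{H_v}$ in the position $\tau=\emptyset$. Hence \eqref{eq_complex} is exact.

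For $\tau\neq\emptyset$, write $\mu=\tau\nu$. Then
\begin{equation}\label{eq_term}
\cN_{\tau,\mu}=\cN(\bs,\tau)\otimes\pr_{n+1}^*\cL_\nu
\end{equation}
is ample, being the product of an ample and a nef line bundle. The line bundle $\cN\boxtimes\cL_\mu$ is ample as well, and so is its restriction to each $H_v\simeq E^n$. Thus no term of \eqref{eq_complex} has higher cohomology, and the second assertion follows.
\end{proof}

The substitution $x_{n+1}\mapsto x_{n+1}+w\cdot v$ takes sections of $\cN_{\tau,\mu}$ to sections of $\cN_{\tau+v,\mu+v}$. As the lexicographic order is invariant under translation, it identifies the complexes \eqref{eq_complex} for $\mu$ and for $\mu+v$.

For $j\geq0$ and $l\geq1$, let $(T_j)_l$ be the space of families
\[
\varphi_{\tau,\mu}\in H^0(\cN_{\tau,\mu})\qquad(|\mu|=l,\ \tau\subset\supp\mu,\ |\tau|=j)
\]
which are compatible with these substitutions. Put $(T_0)_0=H^0(\cN)$, regarded as the component $(\tau,\mu)=(\emptyset,1)$, and $(T_j)_0=0$ for $j\geq1$. We agree that $\varphi_{\tau,\mu}=0$ if $\tau\not\subset\supp\mu$. The action of $\psi\in A$ and the differential are given by
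\[
(\psi\varphi)_{\tau,\mu}=\sum_{\mu=\mu'\mu''}\psi_{\mu'}(x_{n+1})\,\varphi_{\tau,\mu''},\qquad
(\partial\varphi)_{\tau,\mu}=\sum_{a\notin\tau}\pm\,\varphi_{\tau\cup\{a\},\mu}.
\]
The sign depends only on $\tau$ and $a$, so $\partial$ is $A$-linear. By the K\"unneth formula, $T_0=H^0(\cN)\otimes A$.

Let $T_0\to M(\bs)$ be the $A$-linear map which is the identity in degree zero. It sends $\varphi$ to the family of restrictions $\varphi_{\emptyset,\mu}|_{H_0}$ with $\supp\mu\subset U$. Note that
\[
\varphi_{\emptyset,\mu+v}|_{H_0}=\varphi_{\emptyset,\mu}|_{H_v}
\]
as sections of $\cN\otimes\pr_n^*\cL_{\mu+v}$ on $E^n$. The group $\Z^r$ acts freely on the monomials with $l\geq1$ elements, with finitely many orbits. Hence the degree $l$ part of $T_\bullet\to M(\bs)$ is the direct sum, over representatives $\mu$ of these orbits, of the global sections of \eqref{eq_complex}. It is exact by Claim \ref{claim_exact}. Exactness in degree zero is clear.

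It remains to identify $T_j$ for $j\geq1$. Since $\Z^r$ acts freely on cliques, an element of $T_j$ is given by an arbitrary choice of its components with $\tau\in\Sigma_j$. Being a clique is a condition on pairs of elements. So the monomials whose support contains $\tau$ are exactly the products $\tau\nu$, where $\nu$ is a monomial supported in $\st\tau$. By \eqref{eq_term}, the components with a fixed $\tau$ therefore form the module $M(\bs,\tau)(-j)$.
\end{proof}

\begin{cor}\label{cor_criterion}
If $\cN(\bs)$ is ample for every sequence of cliques $\bs$, then $R(X,L)$ is Koszul for very general $(X,L)$ of type $(1,\dots,1,d)$.
\end{cor}

\begin{proof}
We show by induction on $i$, for all $\bs$ at once, that $\Tor_i^A(M(\bs),\C)$ vanishes in degrees greater than $i$. By Proposition \ref{prop_resolution}, this group has a filtration whose graded pieces are subquotients of $\Tor^A_{i-j}(T_j,\C)$ for $0\leq j\leq i$. The module $T_0$ is free and generated in degree zero, so the piece with $j=0$ has the required property. For $j\geq1$, the induction hypothesis shows that $\Tor^A_{i-j}(T_j,\C)$ vanishes in degrees greater than $(i-j)+j=i$.

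Taking $\bs=\emptyset$, we see that $A$ is Koszul. By Lemma \ref{lem_semicont} for the disc $|t|<1$, some $R(X_s,L_s)$ is Koszul. We conclude by applying the same lemma to algebraic families of polarized abelian varieties.
\end{proof}

\section{Bounds for the Koszul property}\label{sec_koszul}

Let $c(\sigma,\tau)$ be the number of components of $D(\sigma,\tau)$. Put $p=2^g-1$ and $q=g\,2^{g-1}$.

\begin{lem}\label{lem_count}
For all cliques $\sigma$ and $\tau$, we have $c(\sigma,\tau)\leq\min\{|\tau|\,p,\ q\}$.
\end{lem}

\begin{proof}
The number $c(\sigma,\tau)$ is the size of the difference set $\st\sigma-\tau$. Since $\st\sigma$ lies in a translate of $Z=-Z$, we have $c(\sigma,\tau)\leq|Z+\tau|\leq|\tau|\,p$.

To prove $|Z+\tau|\leq q$, we may enlarge $\tau$, translate it and permute the coordinates. So we may assume $\tau=\{a_0,\dots,a_r\}$, where $a_i=e_1+\dots+e_i$ and $e_1,\dots,e_r$ is the standard basis. We read the indices of the $a_i$ modulo $g$. Each difference $a_i-a_{i-1}$ is a basis vector or $-(1,\dots,1)$.

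The set $Z\cap(Z+e_i)$ contains the vectors of $\{0,1\}^r$ with $i$-th entry $1$ and the vectors of $\{0,-1\}^r$ with $i$-th entry $0$. The set $Z\cap(Z-(1,\dots,1))$ contains $\{0,-1\}^r$. So each of these intersections has at least $2^r$ elements, and
\[
|(Z+a_i)\setminus(Z+a_{i-1})|\leq2^r-1
\]
for all $i$. A point of $Z+\tau$ lies in one of these $g$ differences or in $\bigcap_i(Z+a_i)=\st\tau$. The latter set equals $\tau$, because cliques have at most $g$ elements. Thus $|Z+\tau|\leq g(2^r-1)+g=q$.
\end{proof}

\begin{lem}\label{lem_positive}
Suppose that a real number $0<B<d$ satisfies
\begin{equation}\label{eq_B}
\min\{mp,\ q\}+\frac{B^2}{md}\leq B\qquad\text{for }m=1,\dots,g.
\end{equation}
Then $\cN(\bs)$ is ample for every sequence of cliques $\bs$.
\end{lem}

\begin{proof}
Put $m_i=|\sigma_i|$ and $c_i=c(\sigma_i,\sigma_{i+1})$. By Lemma \ref{lem_ample}, we have to show that the form $d\sum m_ix_i^2-\sum c_i(x_i-x_{i+1})^2$ is positive definite. It is equal to
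\begin{equation}\label{eq_form}
(m_1d-B)x_1^2+Bx_n^2+\sum_{i=1}^{n-1}\Big(Bx_i^2+(m_{i+1}d-B)x_{i+1}^2-c_i(x_i-x_{i+1})^2\Big).
\end{equation}
By Lemma \ref{lem_count} and \eqref{eq_B},
\[
c_i\leq B-\frac{B^2}{m_{i+1}d}=\Big(\frac1B+\frac1{m_{i+1}d-B}\Big)^{-1}.
\]
Hence each term of the sum in \eqref{eq_form} is non-negative by the Cauchy--Schwarz inequality. If \eqref{eq_form} is zero, then $x_n=0$. Since $c_i<B$, it follows successively that $x_{n-1}=\dots=x_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_koszul}]
(1) By Corollary \ref{cor_criterion} and Lemma \ref{lem_positive}, it is enough to find $0<B<d$ satisfying \eqref{eq_B}.

If $g=2$ and $d\geq12$, then $p=3$ and $q=4$. We can take $B=6$, since $3+36/d\leq6$ and $4+18/d\leq6$.

Assume $d\geq(g+5)2^{g-1}$ and take $B=p+q$, so that $B<(g+2)2^{g-1}<d$. We have $B^2\leq qd$. For $g\geq4$ this follows from $(g+2)^2\leq g(g+5)$, and for $g=2,3$ it follows from $7^2\leq4\cdot14$ and $19^2\leq12\cdot32$. So \eqref{eq_B} is implied by
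\[
\min\{mp,\ q\}+\frac qm\leq p+q .
\]
If $mp\geq q$, this holds because $q/m\leq p$. If $mp\leq q$, it holds because
\[
p+q-mp-\frac qm=(m-1)\Big(\frac qm-p\Big)\geq0 .
\]

\vspace{1mm}
\noindent
(2) The Hilbert series of $R(X,L)$ is $H(t)=1+d\sum_{n\geq1}n^gt^n$. Suppose that $R(X,L)$ is Koszul. Then the rational function $1/H(-t)$ has non-negative Taylor coefficients. By Pringsheim's theorem, if it has a pole, then one of its poles of smallest absolute value is a positive real number.

For $g=2$ we have
\[
\frac1{H(-t)}=\frac{(1+t)^3}{(1+t)^3-dt(1-t)}.
\]
The denominator is a cubic which does not vanish at $t=-1$, so it must have a positive root. The maximum of $t(1-t)/(1+t)^3$ for $t>0$ is $1/(6\sqrt3)$, attained at $t=2-\sqrt3$. Hence $d\geq6\sqrt3>10$.

\vspace{1mm}
\noindent
(3) Suppose that there is a sequence of Koszul examples with $g\to\infty$ and $\lambda_g:=d/2^g\leq c<4$. Since the rings are generated in degree one, we have $d^2\geq2^gd$, that is, $\lambda_g\geq1$. Passing to a subsequence, we may assume $\lambda_g\to\lambda\in[1,4)$. On the disc $|y|\leq2$, the functions
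\[
H(-2^{-g}y)=1-\lambda_gy+\lambda_gy^2+\lambda_g\sum_{n\geq3}\Big(\frac n{2^{n-1}}\Big)^g(-y)^n
\]
converge uniformly to $1-\lambda y+\lambda y^2$. The two roots of this polynomial are not real and have absolute value $\lambda^{-1/2}\leq1$. By Hurwitz's theorem, for large $g$ the function $H(-2^{-g}y)$ has zeros in $|y|<2$, and none of them is real. This contradicts the consequence of Pringsheim's theorem stated in (2).
\end{proof}

\end{document}
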